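\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}

\begin{document}
\title{A short proof of the diameter bounds\\ for a long range percolation graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In long range percolation on $\{0,1,\ldots,N\}^d$, lattice neighbors are always joined, and two nodes at distance $r>1$ are joined with probability about $\beta/r^s$. Coppersmith, Gamarnik and Sviridenko proved that, with high probability, the diameter is $\Theta(\log N/\log\log N)$ for $s=d$, lies between $\Omega(\log N)$ and $\log^{O(1)}N$ for $d<s<2d$, is at most $N^{\eta}$ with $\eta<1$ for $s=2d$, and is at least a power of $N$ for $s>2d$ and for $d=1$, $s=2$, $\beta<1$. We give a short, self-contained proof of the whole theorem. Its two hardest steps are reduced to the monotonicity of one sequence of expectations and to one renewal inequality. No variance is computed and the cube is never partitioned.
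\end{abstract}

\section{Introduction}

A long range percolation graph is obtained by joining pairs of lattice points independently, with a probability that decays as a power $s$ of their distance. The earliest work on such graphs, by Schulman \cite{schulman}, Newman and Schulman \cite{ns} and Aizenman and Newman \cite{an}, asked when an infinite component appears. A second source of interest is the study of small world networks by Watts and Strogatz \cite{ws} and Kleinberg \cite{kleinberg}. There the graph is connected from the outset, and the question is how far the long edges reduce its distances.

Benjamini and Berger \cite{bb} began the study of the diameter in dimension $d=1$, and the case $s<d$ is covered by Benjamini, Kesten, Peres and Schramm \cite{bkps}. Our subject is the theorem of Coppersmith, Gamarnik and Sviridenko \cite{cgs}, which gives bounds for all $s\geq d$ in all dimensions. Each of its four parts has since been sharpened. Berger \cite{berger} proved a linear lower bound on distances for $s>2d$. Ding and Sly \cite{ds} for $d=1$, and B\"aumler \cite{baumler} for all $d$, proved that a growth exponent exists for $s=2d$. Biskup \cite{biskup} found the power of $\log N$ for $d<s<2d$. These results rest on considerably longer multiscale arguments. For $s=d$, Wu \cite{wu} gave a different proof, which shows that the diameter is $(d+o(1))\log N/\log\log N$.

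In this paper we prove the theorem of \cite{cgs} from scratch, simplifying its three long arguments.

The first is the upper bound for $s=d$. In \cite{cgs} it is obtained from a greedy descent towards the origin, a variance estimate, repeated conditioning, and the result for $d<s<2d$. The closest proof to ours is that of Wu, and we keep his plan of growing balls around two nodes until an edge is likely to join them. The obstacle is that the neighborhoods of different nodes overlap. Wu treats it by discarding the nodes that are too strongly attached to the ball, counting them, and estimating their worst possible position. He then carries upper and lower Chernoff bounds through the layers, and explores the two balls alternately up to a stopping time. We instead lower the weight $\|\x-\y\|^{-d}$ to $1/(M+\|\x-\y\|^d)$, where $M$ is the volume to be reached. The total weight at a node is still of order $\log N$, but any $M$ nodes now carry weight at most one. So overlaps cost a constant factor, whatever the shape of the ball. A single exponential moment, iterated as for a branching process, then gives the growth, and the standard device of sprinkling joins the balls. Wu's constant $d$ comes out at no extra cost.

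The second is the lower bound for $d=1$, $s=2$, $\beta<1$. As in \cite{bb,cgs}, we count cut nodes. To pass from their expected number to a bound that holds with high probability, \cite{cgs} uses a variance bound for isolated nodes, a renormalized graph, a variance bound for local cut nodes, and a count of the edges leaving an interval. We replace all four by the inequality $\pr\{X<m\}\leq m/E[X]$, which holds for the number $X$ of cut nodes because the graph starts afresh at each of them. This renewal property goes back to Mandelbrot's random cutouts \cite{mandelbrot} and is used for $s>2$ by Can \cite{can}. The inequality is the one known in reliability theory for ``new better than used'' distributions \cite{mp}. It yields every exponent below $1-\beta$, a bound that Ding and Sly \cite{ds} mention without proof.

The third is the upper bound for $s=2d$. We run the recursion of \cite{cgs} on edge lengths rather than on subcubes, as Ding and Sly do for $d=1$, and we reach the diameter by averaging over the nodes. This removes the covering argument and the union bound over a net.

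The remaining arguments were already short, and we claim no novelty for them. The proof for $s>2d$ is that of \cite{cgs}. The lower bounds for $d\leq s<2d$ use the path count of \cite{bb,cgs}. The upper bound for $d<s<2d$ is the binary recursion of \cite{bb,cgs,biskup}, written with balls centered at the endpoints.

\section{Model and the main result}

Fix an integer $d\geq1$ and reals $\beta,s>0$, and write $\|\x\|=\sum_i|x_i|$. The graph $G(N)$ has node set $[N]_d=\{0,1,\ldots,N\}^d$. Independently for all pairs of distinct nodes, the edge $(\x,\y)$ is present with probability $1$ if $\|\x-\y\|=1$, and with probability $1-\exp(-\beta\|\x-\y\|^{-s})\leq\beta\|\x-\y\|^{-s}$ otherwise. We call $\|\x-\y\|$ the \emph{length} of this edge. Let $P(\x,\y)$ be the graph distance and $D(N)$ the diameter. The lattice edges give $P(\x,\y)\leq\|\x-\y\|$.

An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$. Constants, including those implied by $O$ and $\Omega$, may depend on $d,s,\beta$. Logarithms are natural, and $N$ is assumed large.

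\begin{theorem}[Coppersmith, Gamarnik and Sviridenko]\label{main}
For suitable constants $C_1,C_2,C_s>0$, $\delta>1$ and $0<\eta_1<\eta_2<1$, each of the following bounds holds with high probability.
\begin{enumerate}
\item If $s>2d$ and $\psi<\frac{s-2d}{s-d-1}$ is fixed, then $D(N)\geq N^{\psi}$.
\item If $s=2d$, then $D(N)\leq N^{\eta_2}$. If also $d=1$ and $\beta<1$, then $D(N)\geq N^{\eta_1}$.
\item If $d<s<2d$, then $C_s\log N\leq D(N)\leq\log^{\delta}N$.
\item If $s=d$, then $\frac{C_1\log N}{\log\log N}\leq D(N)\leq\frac{C_2\log N}{\log\log N}$.
\end{enumerate}
\end{theorem}

Our proof allows any $\eta_1<1-\beta$ and any $C_1<d<C_2$.

We use the following elementary counts. The number of nodes $\y$ with $\|\x-\y\|=k\geq1$ is $O(k^{d-1})$. It is $\Omega(k^{d-1})$ for $k\leq N/2$, since one orthant of the sphere then lies in the cube. For $0\leq r\leq dN$, the ball $B(\x,r)=\{\y\in[N]_d:\|\x-\y\|\leq r\}$ contains a product of $d$ intervals of $\lfloor r/d\rfloor+1$ integers each, so
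\begin{equation}\label{vol}
|B(\x,r)|\geq(r/d)^d .
\end{equation}
Call two sets of nodes \emph{linked} if they intersect or an edge joins them. If $\|\uu-\vv\|\leq r$ for all $\uu\in A$ and $\vv\in A'$, then by independence
\begin{equation}\label{link}
\pr\{A\text{ and }A'\text{ are not linked}\}\leq\exp(-\beta|A||A'|r^{-s}).
\end{equation}

\section{Case $s>2d$. Lower bound}

In this regime all the long edges together are too short to cross the cube.

\medskip\noindent
{\it Proof of Theorem \ref{main}, Part 1:}
The assumptions give $s>d+1$, $\psi<1$ and $(1-\psi)(s-d-1)>d-1$. Let $W$ be the total length of the edges longer than $\ell=N^{1-\psi}/2$. Then
\[
E[W]=O\Big(N^d\sum_{k>\ell}k^{d-s}\Big)=O(N^d\ell^{\,d+1-s})=o(N),
\]
so $W\leq N/2$ with high probability, by Markov's inequality. A shortest path between opposite corners uses no edge twice. Hence $N\leq\ell D(N)+W$, which gives $D(N)\geq N/(2\ell)=N^{\psi}$. \qed

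\section{Case $s=2d$}

\subsection{Upper bound}

Each scale offers a shortcut with a fixed positive probability, independently of the smaller scales.

\medskip\noindent
{\it Proof of Theorem \ref{main}, Part 2, upper bound:}
For an integer $n\geq1$, let $P_n$ be the graph distance when only edges of length at most $2n$ may be used, and put
\[
R(n)=\max\{E[P_n(\x,\y)]:\|\x-\y\|\leq n\}.
\]
Thus $R(n)\geq1=R(1)$. With $p=1-\exp(-\beta(7d)^{-2d})$, we claim that
\begin{equation}\label{rec}
R(5n)\leq(5-p)R(n)\qquad\text{for }n\leq dN .
\end{equation}
Let $\|\x-\y\|\leq5n$, and note that $P_{5n}\leq P_n$. Cutting a shortest lattice path into pieces of at most $n$ steps gives $E[P_n(\x,\y)]\leq5R(n)$. If $\|\x-\y\|\leq4n$ it gives $4R(n)$, which suffices. Otherwise, all possible edges between $B(\x,n)$ and $B(\y,n)$ have length in $(2n,7n]$, so they are available to $P_{5n}$ and independent of $P_n$. Condition on these edges. By (\ref{vol}) and (\ref{link}), with probability at least $p$ one of them, say $(\uu,\vv)$, is present. In that case
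\[
P_{5n}(\x,\y)\leq P_n(\x,\uu)+1+P_n(\vv,\y),
\]
and the conditional mean is at most $2R(n)+1\leq3R(n)$. If none is present, it is at most $5R(n)$. This proves (\ref{rec}).

Iterating up to the first power of $5$ that is at least $dN$, we get $E[P(\0,\x)]=O(N^{\alpha})$ uniformly in $\x$, where $\alpha=\log(5-p)/\log5<1$. Now let $Q=\max_{\x}P(\0,\x)\leq dN$ be attained at $\z$. Every $\x\in B(\z,Q/2)$ has $P(\0,\x)\geq Q/2$, so by (\ref{vol})
\[
\frac Q2\Big(\frac Q{2d}\Big)^d\leq\sum_{\x\in[N]_d}P(\0,\x).
\]
Since $D(N)\leq2Q$, taking expectations gives $E[D(N)^{d+1}]=O(N^{d+\alpha})$. By Markov's inequality, any $\eta_2$ with $\frac{d+\alpha}{d+1}<\eta_2<1$ will do. \qed

\subsection{Lower bound}

Here $d=1$, $s=2$ and $\beta<1$. We define the random graph on all of $\{0,1,2,\ldots\}$ by the same rule, so that $G(N)$ is an induced subgraph. A node $i\geq1$ is a \emph{cut node} if this infinite graph has no edge $(j,k)$ with $j<i<k$.

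\medskip\noindent
{\it Proof of Theorem \ref{main}, Part 2, lower bound:}
Let $X$ be the number of cut nodes in $\{1,\ldots,N\}$. A path from $0$ to $N$ visits all of them, so $D(N)\geq X$. Each $i\in\{1,\ldots,N\}$ is a cut node with probability
\[
\exp\Big(-\beta\sum_{a=1}^{i}\sum_{b\geq1}\frac1{(a+b)^2}\Big)
\geq\exp\Big(-\beta\sum_{a=1}^{i}\frac1a\Big)\geq(eN)^{-\beta}.
\]
Hence $E[X]\geq e^{-\beta}N^{1-\beta}$.

The event that $i$ is the $k$-th cut node depends only on pairs whose left end is smaller than $i$. On this event, the cut nodes after $i$ are exactly those of the graph induced on $\{i,i+1,\ldots\}$. That graph is independent of the event and is a shifted copy of the whole graph. So, given the event, the probability of at least $m$ further cut nodes up to $N$ is at most $\pr\{X\geq m\}$. Summing over $i\leq N$, we obtain
\[
\pr\{X\geq k+m\}\leq\pr\{X\geq k\}\,\pr\{X\geq m\}
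\]
for all integers $k,m\geq1$. Summing over $k\geq1$ gives $E[X]-m\leq E[X]\,\pr\{X\geq m\}$, that is,
\[
\pr\{X<m\}\leq\frac m{E[X]}\leq e^{\beta}mN^{\beta-1}.
\]
For $m=\lceil N^{\eta_1}\rceil$ this tends to zero whenever $0<\eta_1<1-\beta$. In particular we may take $\eta_1<\eta_2$. \qed

\section{Case $d<s<2d$}

{\it Proof of Theorem \ref{main}, Part 3:}
We start with a count that is valid for every $s$. Let $\mu\geq2$ be an upper bound on all expected degrees. By independence, the expected number of self-avoiding paths with $k$ steps from $\0$ is at most $\mu^k$. If $D(N)\leq m$, then every node is the end of such a path with $k\leq m$. By Markov's inequality, for real $m\geq0$,
\begin{equation}\label{count}
\pr\{D(N)\leq m\}\leq2\mu^mN^{-d}.
\end{equation}
Expected degrees are $O(\sum_{k=1}^{dN}k^{d-1-s})$. For $s>d$ we can therefore take $\mu$ constant, and the lower bound follows with any $C_s<d/\log\mu$.

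For the upper bound, fix $\alpha$ with $s/(2d)<\alpha<1$, and put $\gamma=2d\alpha-s$ and $\ell=(\log N)^{2/\gamma}$. Suppose that $n=\|\x-\y\|>\ell$. By (\ref{vol}), and (\ref{link}) with $r=3n$, the balls $B(\x,n^{\alpha})$ and $B(\y,n^{\alpha})$ fail to be linked with probability at most $\exp(-\Omega(n^{\gamma}))\leq\exp(-\Omega(\log^2N))$. With high probability they are thus linked for all such pairs $\x,\y$. On this event we show by induction on $k\geq0$ that
\[
P(\x,\y)+1\leq2^k(\ell+1)\qquad\text{whenever }\|\x-\y\|^{\alpha^k}\leq\ell .
\]
If $\|\x-\y\|\leq\ell$, which covers $k=0$, a lattice path suffices. Otherwise the link provides nodes $\uu,\vv$ in the two balls with
\[
P(\x,\y)+1\leq(P(\x,\uu)+1)+(P(\vv,\y)+1),
\]
and the statement for $k-1$ applies to both terms.

For $k=\lceil\log\log(dN)/\log(1/\alpha)\rceil$ we have $(dN)^{\alpha^k}\leq e\leq\ell$, so all pairs are covered. Hence $D(N)\leq2^k(\ell+1)\leq\log^{\delta}N$ for a constant $\delta>1$. \qed

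\section{Case $s=d$}\label{sd}

{\it Proof of Theorem \ref{main}, Part 4:}
Now (\ref{count}) holds with $\mu=C\log N$ for a constant $C$. It shows that, with probability at least $1-2/\mu$,
\[
D(N)>\frac{d\log N}{\log\mu}-1=(d+o(1))\frac{\log N}{\log\log N}.
\]

The upper bound rests on the fact that a ball in the graph grows by a factor of order $\log N$ at each step. We need to follow it only until it has
\[
M=N^{d/2}\log N
\]
nodes, because two sets of that size are very likely to be linked.

\begin{lemma}\label{growth}
Let $s=d$ and $\beta>0$. There is a deterministic $\rho=(\frac d2+o(1))\frac{\log N}{\log\log N}$ such that, with high probability, every node has more than $M$ nodes within graph distance $\rho$.
\end{lemma}

We first deduce the upper bound. The graph $G(N)$ is distributed as the union of two independent graphs $G',G''$ of the same kind with parameter $\beta/2$. Apply the lemma to $G'$, and fix any $G'$ for which its conclusion holds. By (\ref{link}), the $G'$-balls of radius $\rho$ around two given nodes fail to be linked in $G''$ with probability at most
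\[
\exp\big(-\tfrac{\beta}{2}M^2(dN)^{-d}\big)=\exp(-\Omega(\log^2N)).
\]
A union bound over the pairs of nodes gives $D(N)\leq2\rho+1$ with high probability. \qed

\medskip\noindent
{\it Proof of Lemma \ref{growth}:}
Define
\[
w(\x,\y)=\frac1{M+\|\x-\y\|^d}.
\]
For each $\x$, every sphere around $\x$ of radius $k\in[M^{1/d},N/2]$ contributes $\Omega(1/k)$ to $\sum_{\y}w(\x,\y)$. This sum is therefore $\Omega(\log N)$, while any set of at most $M$ nodes contributes at most $1$ to it.

Fix sets of nodes $S\subseteq T$ with $|T|\leq M$. For $\y\notin T$, let $p_{\y}$ be the probability that $\y$ has a neighbor in $S$, and let $t_{\y}=\sum_{\x\in S}w(\x,\y)$. Since $t_{\y}\leq1$, concavity gives $p_{\y}\geq1-e^{-\beta t_{\y}}\geq(1-e^{-\beta})t_{\y}$. Hence
\[
\sum_{\y\notin T}p_{\y}\geq(1-e^{-\beta})\sum_{\x\in S}\Big(\sum_{\y\in[N]_d}w(\x,\y)-1\Big)\geq2\lambda|S|,
\qquad\lambda=c\log N,
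\]
for a constant $c>0$. The number $Y$ of nodes outside $T$ with a neighbor in $S$ is a sum of independent indicators. For $0\leq\theta\leq1$ we have $1-e^{-\theta}\geq\theta/2$, and so
\begin{equation}\label{step}
E[e^{-\theta Y}]=\prod_{\y\notin T}\big(1-(1-e^{-\theta})p_{\y}\big)\leq e^{-\theta\lambda|S|}.
\end{equation}

Now fix a node $\z$, put $K=\lceil(d+1)/c\rceil$, and let $S_0=B(\z,K)$, a set of at least $K$ nodes. Let $S_k$ consist of the nodes at graph distance exactly $k$ from $S_0$, let $T_k=S_0\cup\dots\cup S_k$ (with $T_{-1}=\emptyset$), and define
\[
f_k=E\Big[\exp(-\lambda^{1-k}|S_k|)\,\mathbf{1}\{|T_k|\leq M\}\Big].
\]
Revealing $S_0,\ldots,S_k$ inspects only pairs with an end in $T_{k-1}$. Conditionally on these sets, the edges between $S_k$ and the complement of $T_k$ therefore keep their original law. On the event $|T_k|\leq M$, which contains the event $|T_{k+1}|\leq M$, apply (\ref{step}) with $S=S_k$, $T=T_k$, $Y=|S_{k+1}|$ and $\theta=\lambda^{-k}$. This gives
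\[
f_{k+1}\leq f_k\qquad\text{for all }k\geq0 .
\]
Take $m=1+\lceil\log M/\log\lambda\rceil$. If $|T_m|\leq M$, then $\lambda^{1-m}|S_m|\leq1$. Consequently
\[
\pr\{|T_m|\leq M\}\leq e f_m\leq e f_0\leq e^{1-\lambda K}\leq eN^{-d-1}.
\]
All of $T_m$ lies within graph distance
\[
\rho=m+K=\frac{d\log N}{2\log(c\log N)}+O(1)
\]
of $\z$, and a union bound over the $(N+1)^d$ choices of $\z$ proves the lemma. \qed

\section{Concluding remarks and open questions}

We have proved all four parts of the theorem of \cite{cgs}, without using any result from the papers cited. The proofs do not reach the stronger conclusions of \cite{baumler,berger,biskup,ds} for $s>d$, and it is natural to ask which of those can be obtained as briefly. For $s=d$, the two bounds of Section \ref{sd} show that, with high probability,
\[
D(N)=\frac{d\log N}{\log\log N+O(1)}.
\]
We do not know whether the bounded term in the denominator converges in probability.

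\begin{thebibliography}{99}

\bibitem{an} M.~Aizenman and C.~M.~Newman. Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$ percolation models. {\em Comm. Math. Phys.}, 107:611--647, 1986.

\bibitem{baumler} J.~B\"aumler. Distances in $1/|x-y|^{2d}$ percolation models for all dimensions. arXiv:2208.04800, 2022.

\bibitem{bb} I.~Benjamini and N.~Berger. The diameter of long-range percolation clusters on finite cycles. {\em Random Structures Algorithms}, 19:102--111, 2001.

\bibitem{bkps} I.~Benjamini, H.~Kesten, Y.~Peres and O.~Schramm. Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\ldots$ {\em Ann. of Math.}, 160:465--491, 2004.

\bibitem{berger} N.~Berger. A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021, 2004.

\bibitem{biskup} M.~Biskup. Graph diameter in long-range percolation. {\em Random Structures Algorithms}, 39:210--227, 2011.

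\bibitem{can} V.~H.~Can. Contact process on one-dimensional long-range percolation. arXiv:1506.02372, 2015.

\bibitem{cgs} D.~Coppersmith, D.~Gamarnik and M.~Sviridenko. The diameter of a long-range percolation graph. {\em Random Structures Algorithms}, 21:1--13, 2002. Our comparisons refer to the version arXiv:math/0112029.

\bibitem{ds} J.~Ding and A.~Sly. Distances in critical long range percolation. arXiv:1303.3995, 2013.

\bibitem{kleinberg} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. In {\em Proc. 32nd ACM Symposium on Theory of Computing}, 163--170, 2000.

\bibitem{mandelbrot} B.~B.~Mandelbrot. Renewal sets and random cutouts. {\em Z. Wahrsch. Verw. Gebiete}, 22:145--157, 1972.

\bibitem{mp} A.~W.~Marshall and F.~Proschan. Classes of distributions applicable in replacement, with renewal theory implications. In {\em Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability}, vol.~1, 395--415, 1972.

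\bibitem{ns} C.~M.~Newman and L.~S.~Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\leq2$. {\em Comm. Math. Phys.}, 104:547--571, 1986.

\bibitem{schulman} L.~S.~Schulman. Long range percolation in one dimension. {\em J. Phys. A}, 16:L639--L641, 1983.

\bibitem{ws} D.~J.~Watts and S.~H.~Strogatz. Collective dynamics of `small-world' networks. {\em Nature}, 393:440--442, 1998.

\bibitem{wu} T.~Wu. A sharp leading order asymptotic of the diameter of a long range percolation graph. arXiv:2211.16500, 2022.

\end{thebibliography}

\end{document}
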